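# Markov Potential Games Are Stochastic Teams in Disguise, and Logit Dynamics Learn Their Efficient Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every finite Markov potential game is strategically equivalent to a stochastic team. If the utilities from a single initial distribution admit a potential over stationary strategies, then that potential is the value of one common stage payoff. The rest of each agent's payoff has a value that the agent cannot affect. This holds for discounted, finite-horizon and ergodic average payoffs. We also classify all discounted Markov potential games: with at least two states and for almost every transition kernel, they are teams up to reward shaping. It follows that one pure stationary equilibrium maximizes the potential from every state, and that it can be computed exactly in polynomial time. Finally, we present anchored logit-Q dynamics, in which each agent uses only its own payoffs and the observed play. In every irreducible discounted Markov potential game, their estimated play settles almost surely on a potential maximizer, and it becomes $\epsilon$-efficient within a polynomial number of stages.

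## 1 Introduction

Stochastic games [19] describe agents whose joint actions determine both their payoffs and the evolution of a common state. Equilibria of the same game can differ widely in quality, so it matters which one the agents learn. In repeated potential games, log-linear learning favors the maximizers of the potential [2, 14]. Donmez, Unlu and Sayin [5] carried this selection property to stochastic teams, and to a class of single-controller games, through their logit-Q dynamics.

The dynamic counterpart of a potential game is a *Markov potential game* [10, 11, 25], now a standard model in multi-agent reinforcement learning. The general learning guarantees for this class concern convergence to some equilibrium, which may be inefficient [4, 10, 13, 21]. Its structure has also been unclear. Several definitions are in use, and in the most general ones the potential is an arbitrary function of the strategies, with no evident dynamic programming principle.

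### 1.1 Contributions

We ask *how much larger than the class of teams the class of Markov potential games is, and whether efficient learning extends to all of it.*

Theorem 1 shows that, strategically, it is no larger. A potential for one initial distribution is always the value function of a team with the same states, actions and transitions. Thus the definitions in [10, 21, 25] impose the same condition, and the stage potential assumed in [25] always exists. The best equilibrium for the potential solves a single Markov decision process (Corollary 1). The representation is also stable under perturbations (Proposition 1).

Theorem 2 lists all discounted Markov potential games. Up to reward shaping, an agent's payoff can differ from the team payoff only at states whose arrival it cannot influence. For almost every kernel with at least two states, there are no such states (Corollary 2).

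Theorem 3 gives efficient learning throughout the class, along one trajectory and without knowledge of the model or the potential. The estimated play reaches an exact potential maximizer almost surely. At unit temperature, the time to reach accuracy $\epsilon$ is polynomial in the size of the game, the effective horizon, a hitting time and $1/\epsilon$.

### 1.2 Challenges

A potential for one initial distribution constrains only one average of the values, whereas dynamic programming needs a potential at every state. We bridge this gap by showing that the two factors of a policy gradient, a visitation weight and an advantage, cannot compensate for each other's changes (Lemma 1). Mixed strategies are essential here: the theorem fails for potentials defined only on pure strategies (Example 2).

For learning, the equivalence with a team is not enough, because the stage games built from the agents' Q-functions need not be potential games. At the Q-functions of the efficient equilibrium, log-linear learning may even move to an inefficient one (Example 1). We therefore replace the value of deviating once by the value of keeping the new action at every later visit to the state.

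### 1.3 Related Works

A static potential game is the sum of an identical-interest game and a dummy game [6, 16, 20]. Applied to the normal form of a stochastic game, this fact gives a function of the strategies, but it does not say that the function comes from a stage payoff.

Leonardos et al. [10] require a potential for every initial state and prove that pure equilibria exist. Song, Mei and Bai [21] use a fixed initial state and a finite horizon, and Cheng et al. [3] use average payoffs. Reductions to optimal control appear in [11, 15, 25], where a stage potential is part of the hypotheses. Guo et al. [7] study approximate potentials. To our knowledge, Theorems 1 and 2 are new in each of these settings.

The closest results on selection are [5] and [26]. The dynamics of [5] converge asymptotically in teams and in single-controller games whose stage payoffs are aligned with the controller's. Zhang et al. [26] identify the stochastically stable strategies in finite-horizon games, assuming a stage potential whose Q-functions match those of the agents under every strategy. Neither paper bounds the convergence time. For one state, Maddux, Ouhamma and Kamgarpour [12] bound the time for the current action profile to become $\epsilon$-efficient, by a power of $|A|/\epsilon$ whose exponent can be $1/\epsilon$. Our polynomial bound concerns the estimated play instead. Other approaches treat common-interest games through exploration phases [23], or general-sum games through a feedback bit [9].

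We take from [5] the stage-game architecture and the idea of reading the solution from the most frequent actions. Evaluating an action through returns to its state goes back to Wheeler and Narendra [22]. The Poisson equation argument in the appendix is standard [1].

### 1.4 Organization

Section 2 gives the model and Section 3 the dynamics. Section 4 states the results, which are proved in Sections 5 and 6. Section 7 contains two examples, and Section 8 concludes.

## 2 Markov Potential Games

An $N$-agent stochastic game has a finite state set $S$, finite action sets $A^i$ with at least two elements, stage payoffs $r^i:S\times A\to\mathbb R$, where $A=\prod_iA^i$, and a kernel $p(s'\mid s,a)$. A stationary strategy is a map $\pi^i:S\to\Delta(A^i)$. In a *profile* $\pi=(\pi^i)_i$ the agents randomize independently. Pure profiles are maps $\sigma:S\to A$, and $\sigma[s\to a]$ plays $a$ at $s$ and agrees with $\sigma$ elsewhere.

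Fix a discount factor $\gamma\in(0,1)$. With $e_s$ the unit row vector at $s$, define the rows
$$
m(s,a):=\frac{e_s-\gamma\,p(\cdot\mid s,a)}{1-\gamma}. \tag{1}
$$
For any $w:S\times A\to\mathbb R$, let $w_\pi$ be the vector with entries $\mathrm E_{a\sim\pi(s)}[w(s,a)]$. Let $M_\pi$ be the matrix with rows $\mathrm E_{a\sim\pi(s)}[m(s,a)]$. Then $G_\pi:=M_\pi^{-1}$ is the matrix of normalized discounted visitation frequencies. It is stochastic, and its diagonal entries are at least $1-\gamma$.

Given an initial distribution $\mu$, the value and the utility of $w$ are
$$
V^w(\pi):=G_\pi w_\pi,\qquad U^w(\pi):=\mu V^w(\pi). \tag{2}
$$
We write $V^w(\pi;s)$ for the entries of the value, and $V^i,U^i$ when $w=r^i$. States that cannot be reached from $\mu$ are deleted, so $d_\pi:=\mu G_\pi$ is positive whenever $\pi$ is fully mixed.

For every vector $f\in\mathbb R^S$, we have
$$
V^w(\pi)-f=G_\pi(w_\pi-M_\pi f). \tag{3}
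$$
In particular, for $\sigma'=\sigma[s\to a]$,
$$
V^w(\sigma')-V^w(\sigma)=G_{\sigma'}(\cdot,s)\,\big(w(s,a)-m(s,a)V^w(\sigma)\big). \tag{4}
$$

**Definition 1.** The game is a *Markov potential game* if there is a real function $\Psi$ of the profile such that, for every $i$, the difference $U^i(\pi)-\Psi(\pi)$ does not depend on $\pi^i$.

This definition concerns only the distribution $\mu$ and places no restriction on the form of $\Psi$.

**Remark 1 (Other criteria).** A finite-horizon game becomes a discounted one when we append the stage to the state, add an absorbing terminal state, and rescale the payoffs. For long-run average payoffs, assume that every pure profile induces an irreducible chain, and replace (1) by $m(s,a):=e_s-p(\cdot\mid s,a)+\mu$. Then $M_\pi$ is invertible, $d_\pi$ is the stationary distribution, $U^w$ is the average payoff, and $V^w$ is a relative value function. The proof of Theorem 1 uses only the invertibility of $M_\pi$ and the positivity of $d_\pi$, so it covers this case. The other results are stated for discounted games.

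Let $h_\pi(s',s)$ be the expectation of $\gamma^T$, where $T\ge0$ is the time needed to reach $s$ from $s'$. Let $g_\pi(s)$ be the same expectation for the first return to $s$. Decomposing a path at its visits to $s$ gives
$$
G_\pi(s',s)=(1-\gamma)\,\frac{h_\pi(s',s)}{1-g_\pi(s)}. \tag{5}
$$
Note that $h_\pi(\cdot,s)$ never depends on $\pi(s)$.

**Definition 2.** Agent $i$ *steers* state $s$ if the vector $h_\pi(\cdot,s)$ depends on $\pi^i$.

## 3 Anchored Logit-Q Dynamics

For learning, we take $r^i(s,a)\in[0,1]$. As in [5], each agent observes the states, the action profiles and its own payoffs. It knows neither the kernel nor the other agents' payoffs.

The agents keep a pure profile $\sigma$, called the *anchor*, as their estimated play. Agent $i$'s payoff in the stage game at $s$ is
$$
W^i_\sigma(s,a):=V^i(\sigma[s\to a];s)=V^i(\sigma;s)+\frac{Q^i_\sigma(s,a)-V^i(\sigma;s)}{1-g_{\sigma[s\to a]}(s)}, \tag{6}
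$$
where $Q^i_\sigma(s,a)=(1-\gamma)r^i(s,a)+\gamma\sum_{s'}p(s'\mid s,a)V^i(\sigma;s')$ is the ordinary Q-function. The second expression follows from (4) and (5). Thus $W^i_\sigma$ is the Q-function corrected for returns to $s$.

At stage $t$, agent $i$ computes (6) in its empirical model and obtains $\widehat W^i_t\in[0,1]$. This model uses the observed payoffs and transition frequencies. A pair $(s,a)$ that has not been played is given payoff zero and a self-loop.

> **Algorithm 1: Anchored Logit-Q Dynamics**
>
> **Input:** a temperature $\tau\in(0,1]$, a common initial anchor $\sigma$, common initial latest profiles $b(s)\in A$, and tallies $n(s,a)=0$.
>
> For each stage $t=1,2,\ldots$, with current state $s_t$:
>
> 1. One agent $i$ is selected uniformly at random. It plays $a^i$ with probability proportional to $\exp\big(\widehat W^i_t(s_t,a^i,b^{-i}(s_t))/\tau\big)$. Every other agent $j$ plays $b^j(s_t)$.
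> 2. With $a_t$ the resulting profile, the agents set $b(s_t)\leftarrow a_t$, increase $n(s_t,a_t)$ by one, and update their empirical models.
> 3. If $n(s_t,a_t)-n(s_t,\sigma(s_t))\ge t^{3/4}$, they set $\sigma(s_t)\leftarrow a_t$ and reset all tallies to zero.

We write $\sigma_t$ for the anchor at the start of stage $t$. It depends only on public observations, so all agents hold the same anchor without exchanging messages.

## 4 Main Results

### 4.1 Structure of Markov Potential Games

Fix any pure profile $\sigma_0$, and define
$$
\Phi(\pi):=\sum_{k=1}^N\Big[V^k(\pi^1,\ldots,\pi^k,\sigma_0^{k+1},\ldots,\sigma_0^N)-V^k(\pi^1,\ldots,\pi^{k-1},\sigma_0^k,\ldots,\sigma_0^N)\Big], \tag{7}
$$
$$
\phi(s,a):=m(s,a)\,\Phi(\sigma_0[s\to a]). \tag{8}
$$

**Theorem 1.** *For discounted payoffs, or for average payoffs as in Remark 1, the following are equivalent.*

*(a) The game is a Markov potential game.*

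*(b) There is a stage payoff $\phi:S\times A\to\mathbb R$ such that, for every $i$, the vector $V^i(\pi)-V^\phi(\pi)$ does not depend on $\pi^i$.*

*When they hold, $\phi$ can be taken as in (8), and then $V^\phi=\Phi$.*

By (b), the game determines $V^\phi$ up to a constant vector. Let $V_*$ be the optimal value of the Markov decision process with action set $A$ and payoff $\phi$. We call $\pi$ *$\epsilon$-efficient* if $V^\phi(\pi;s)\ge V_*(s)-\epsilon$ for all $s$, and *efficient* if this holds with $\epsilon=0$.

**Corollary 1.** *A Markov potential game has the same stationary Markov perfect equilibria as the team with payoff $\phi$. Every $\epsilon$-efficient profile is an $\epsilon$-approximate Markov perfect equilibrium. A pure efficient profile exists, and for rational data it can be computed exactly in time polynomial in the size of the payoff and transition tables.*

*Proof.* Against stationary opponents, an agent has a stationary best response from all states simultaneously [18, Chapter 6]. By (b), a stationary deviation changes $V^i$ and $V^\phi$ equally. This proves the first two claims. Each entry of (8) takes $2N$ policy evaluations. A pure optimal policy for $\phi$ is then found by linear programming [18, Chapter 6]. ∎

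The next theorem describes what can separate $r^i$ from $\phi$. Payoffs of the form $m(s,a)f$ are the reward-shaping terms of [17]. By (3), their value is $f$ under every profile.

**Theorem 2.** *A game is a Markov potential game if and only if its payoffs can be written as*
$$
r^i(s,a)=\phi(s,a)+m(s,a)f^i+z^i(s,a),\qquad f^i\in\mathbb R^S, \tag{9}
$$
*where, for every agent $i$ and state $s$, at least one of the following holds:*

*(i) $z^i(s,\cdot)=0$;*

*(ii) agent $i$ does not steer $s$, and $z^i_\pi(s)/(1-g_\pi(s))$ does not depend on $\pi^i$.*

For one state, this is the classical decomposition of a potential game. In the single-controller games of [5], $\phi$ is the controller's payoff and the other agents satisfy (ii).

**Corollary 2.** *Let $|S|\ge2$. For Lebesgue-almost every kernel $p$, every Markov potential game with kernel $p$ satisfies $V^i(\pi)=V^\phi(\pi)+f^i$ for all $i$ and $\pi$. An efficient profile is then optimal for every agent from every state.*

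*Proof.* By Theorem 2, it suffices to show that every agent steers every state for almost every $p$. Given $i$ and $s$, choose $s'\ne s$ and pure profiles $\sigma,\sigma'$ that differ only in agent $i$'s action at $s'$. The difference $h_\sigma(s',s)-h_{\sigma'}(s',s)$ is a continuous rational function of $p$. It equals $\gamma$ when $\sigma(s')$ leads surely to $s$ and $\sigma'(s')$ stays surely at $s'$. Its zero set is therefore null. ∎

The representation also survives when the potential is only approximate, as in [7].

**Proposition 1.** *Suppose that a function $\Phi$ from profiles to $\mathbb R^S$ is such that, for every $i$, changing $\pi^i$ changes $V^i-\Phi$ by at most $\alpha$ in the maximum norm. Then (8) gives $\|\Phi(\pi)-V^\phi(\pi)\|_\infty\le 2N\alpha/(1-\gamma)$ for all $\pi$.*

### 4.2 Convergence of the Dynamics

We use the irreducibility condition of [5]: some stationary profile induces an irreducible chain. Let $D$ bound the expected time until the next visit to any given state under Algorithm 1, after any history. Such a finite bound exists (see the appendix). If every pure profile induces an irreducible chain, $D$ can be taken as the largest mean first-passage time of these chains. Otherwise it may depend on $\tau$.

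**Theorem 3.** *Suppose that all agents follow Algorithm 1 in an irreducible Markov potential game.*

*(a) Almost surely, the anchor changes finitely often, and its final value is an efficient pure Markov perfect equilibrium.*

*(b) For all $\epsilon,\delta\in(0,1)$, with probability at least $1-\delta$, the anchor $\sigma_t$ is $\epsilon$-efficient for all $t\ge T$. Here $T$ is bounded by a fixed polynomial in*
$$
|S|,\quad |A|,\quad e^{N/\tau},\quad D,\quad \frac1{1-\gamma},\quad \frac1\epsilon,\quad \log\frac1\delta .
$$

*(c) Almost surely, the empirical distributions of play converge to a joint strategy $\nu:S\to\Delta(A)$ with $V^\phi(\nu;s)\ge V_*(s)-\tau\log|A|/(1-\gamma)$ for all $s$.*

In (c), the value of the correlated strategy $\nu$ is defined by (2). For $\tau=1$, we have $e^{N/\tau}\le|A|^{3/2}$, so the bound in (b) is polynomial in the size of the game. The dynamics do not use $\epsilon$, $\delta$ or $D$.

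## 5 Proofs of the Structure Theorems

We first propagate the potential from one initial distribution to all states. We then show that its Bellman residual is a stage payoff.

### 5.1 From One Initial Distribution to Every State

For $i\ne j$, a function $F$ of the profile has *no $(i,j)$-interaction* if the differences $F(\tilde\pi^i,\pi^{-i})-F(\pi)$ do not depend on $\pi^j$. This condition is symmetric in $i$ and $j$.

**Lemma 1.** *Suppose that $U^w$ has no $(i,j)$-interaction.*

*(a) The vector $V^w$ has no $(i,j)$-interaction.*

*(b) If $V^w$ depends on $\pi^i(s)$, then $G_\pi(\cdot,s)$ does not depend on $\pi^j(s')$ for any $s'\ne s$.*

*Proof.* All the functions involved are rational and continuous in $\pi$, so it suffices to consider fully mixed profiles. We drop $\pi$ and $w$ from the notation when possible.

Fix a state $s$, and let $\partial$ denote differentiation in $\pi^i(s)$ along a fixed direction tangent to the simplex. Differentiating $MV=w_\pi$ gives
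$$
\partial V=G(\cdot,s)\,\Lambda,\qquad \partial U=d(s)\,\Lambda,\qquad \Lambda:=\partial w_\pi(s)-\big(\partial M(s,\cdot)\big)V. \tag{10}
$$
The scalar $\partial w_\pi(s)$ and the row $\partial M(s,\cdot)$ depend only on $\pi^{-i}(s)$. By hypothesis, $\partial U$ does not depend on $\pi^j$. We show that $\partial V$ is constant along any short segment that moves only $\pi^j(s')$, for a single state $s'$.

*Case $s'=s$.* Only row $s$ of $M$ changes. Column $s$ of the adjugate of $M$ does not involve this row. Hence $G(\cdot,s)/d(s)$ is constant, and so is $\partial V=\big(G(\cdot,s)/d(s)\big)\partial U$.

*Case $s'\ne s$.* Parametrize the segment by $x$ near zero. Row $s'$ of $M$ changes by $x\zeta$, and $w_\pi(s')$ changes by $x\omega$, for some row $\zeta$ and scalar $\omega$. Put
$$
\lambda:=\frac{x}{1+x\,\zeta G(\cdot,s')}.
$$
The Sherman–Morrison formula gives
$$
G_x=G-\lambda\,G(\cdot,s')\,\zeta G,\qquad V_x=V+\lambda\,G(\cdot,s')\,(\omega-\zeta V). \tag{11}
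$$
Both factors of $\partial U$ are therefore affine in $\lambda$:
$$
d_x(s)=d(s)+\lambda c_1,\qquad \Lambda_x=\Lambda+\lambda c_2,\qquad c_1=-d(s')\,\zeta G(\cdot,s),
$$
for some constant $c_2$. Their product is constant as $\lambda$ ranges over an interval, so
$$
c_1c_2=0,\qquad d(s)c_2+c_1\Lambda=0.
$$
Since $d(s)>0$, these equations force $c_2=0$ and $c_1\Lambda=0$. Thus $\Lambda_x=\Lambda$. If $\Lambda=0$, then $\partial V$ vanishes along the segment. If $\Lambda\ne0$, then $c_1=0$, and $d(s')>0$ gives
$$
\zeta G(\cdot,s)=0. \tag{12}
$$
By (11), $G_x(\cdot,s)=G(\cdot,s)$, so $\partial V$ is again constant.

It follows that no derivative of $V$ in $\pi^i$ depends on $\pi^j$. Integrating in $\pi^i$ proves (a).

For (b), some direction makes $\Lambda$ a nonzero rational function. Then (12) holds on a dense set of fully mixed profiles, and hence on all of them. By (11), every derivative of $G(\cdot,s)$ in $\pi^j(s')$ vanishes. ∎

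### 5.2 From Potentials to Stage Payoffs

**Lemma 2.** *Let $\Phi$ satisfy the hypothesis of Proposition 1 with $\alpha\ge0$, and define $\phi$ by (8). With $C:=\max_{s,a}\|m(s,a)\|_1$, we have*
$$
\|M_\pi\Phi(\pi)-\phi_\pi\|_\infty\le NC\alpha\qquad\text{for all }\pi .
$$

*Proof.* Fix $s$ and put $R(\pi):=M_\pi(s,\cdot)\Phi(\pi)$. Fix also $i$ and $\pi$, and let $f:=V^i(\pi)-\Phi(\pi)$. For $\tilde\pi=(\tilde\pi^i,\pi^{-i})$, the Bellman equation $M_{\tilde\pi}V^i(\tilde\pi)=r^i_{\tilde\pi}$ gives
$$
\Big|R(\tilde\pi)-\big(r^i_{\tilde\pi}(s)-M_{\tilde\pi}(s,\cdot)f\big)\Big|\le C\alpha .
$$
The left side is zero at $\tilde\pi=\pi$. The expression in parentheses depends on $\tilde\pi^i$ only through $\tilde\pi^i(s)$, and it does so affinely. Therefore
$$
\Big|R(\pi)-\sum_{a^i\in A^i}\pi^i(a^i\mid s)\,R\big(\sigma_0^i[s\to a^i],\pi^{-i}\big)\Big|\le C\alpha .
$$
Apply this estimate to agents $1,\ldots,N$ in turn. It places $R(\pi)$ within $NC\alpha$ of $\mathrm E_{a\sim\pi(s)}[R(\sigma_0[s\to a])]=\phi_\pi(s)$. ∎

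Proposition 1 follows from Lemma 2 and (3), since $G_\pi$ is stochastic and $C\le2/(1-\gamma)$.

### 5.3 Proof of Theorem 1

If (b) holds, then $U^\phi$ is a potential.

Conversely, assume (a). For $i\ne k$, the function
$$
U^i-U^k=(U^i-\Psi)-(U^k-\Psi)
$$
has no $(i,k)$-interaction. By Lemma 1(a) with $w=r^i-r^k$, neither has $V^i-V^k$.

We now use the path construction of Monderer and Shapley [16]. Consider the change in (7) when $\pi^i$ changes. The terms with $k<i$ are unaffected. The change in a term with $k>i$ is a mixed difference of $V^k$ in agents $i$ and $k$, so it equals the same mixed difference of $V^i$. Together with the term $k=i$, these changes telescope to the change in $V^i(\pi)$. Hence $V^i-\Phi$ does not depend on $\pi^i$.

Lemma 2 with $\alpha=0$ now gives $M_\pi\Phi(\pi)=\phi_\pi$. That is, $\Phi=V^\phi$, which proves (b). ∎

### 5.4 Proof of Theorem 2

By (3) and (5), the decomposition (9) is equivalent to
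$$
V^i(\pi)-V^\phi(\pi)=f^i+\sum_sG_\pi(\cdot,s)\,z^i_\pi(s)=f^i+(1-\gamma)\sum_sh_\pi(\cdot,s)\,\frac{z^i_\pi(s)}{1-g_\pi(s)}. \tag{13}
$$
Under (i) or (ii), no term depends on $\pi^i$, so $U^\phi$ is a potential.

Conversely, take $\phi$ from Theorem 1. Fix $i$, and set
$$
w:=r^i-\phi,\qquad f^i:=V^w(\sigma_0),\qquad z^i(s,a):=w(s,a)-m(s,a)f^i .
$$
Then (9) holds, and $V^w$ does not depend on $\pi^i$.

Suppose that $z^i(s,\cdot)\ne0$. By (4), $V^w$ depends on the play at $s$, and hence on $\pi^j(s)$ for some $j\ne i$. Since $U^w$ has no $(j,i)$-interaction, Lemma 1(b) shows that $G_\pi(\cdot,s)$ does not depend on $\pi^i(s')$ for $s'\ne s$. The same holds for $h_\pi(\cdot,s)=G_\pi(\cdot,s)/G_\pi(s,s)$, which does not depend on $\pi^i(s)$ either. Thus agent $i$ does not steer $s$.

We have also shown that the term indexed by $s$ in (13) depends on $\pi^i$ at most through $\pi^i(s)$. The sum does not depend on $\pi^i$, so no term does. Reading off entry $s$ of the term indexed by $s$ gives the second condition in (ii). ∎

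## 6 Proof of Theorem 3

The frequencies of play reveal which changes of the anchor raise the potential. Theorem 1 ensures that improvements at single states lead to a global optimum.

### 6.1 Tracking Result for the Tallies

For a pure profile $\sigma$, define the gain and the Gibbs distribution
$$
\Gamma_\sigma(s,a):=V^\phi(\sigma[s\to a];s)-V^\phi(\sigma;s),\qquad \nu_\sigma(a\mid s)\propto e^{\Gamma_\sigma(s,a)/\tau}.
$$
By Theorem 1, $\Gamma_\sigma(s,\cdot)$ is a potential for the stage game with payoffs $W^i_\sigma(s,\cdot)$. A unilateral change moves each entry of $V^\phi$ by at most one, so each entry has range at most $N$ over all profiles. In particular,
$$
\nu_\sigma(a\mid s)\ge e^{-N/\tau}/|A| .
$$

**Lemma 3.** *Let $L_t:=\log(3t/\delta)$. There is a $K\ge1$, bounded by a fixed polynomial in $|S|$, $|A|$, $e^{N/\tau}$, $D$ and $1/(1-\gamma)$, for which the following holds with probability at least $1-\delta$. Whenever $\sigma_u=\cdots=\sigma_t=\sigma$, the numbers $n(s,a)$ and $n(s)$ of occurrences of $(s,a)$ and $s$ in stages $u,\ldots,t$ satisfy*
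$$
|n(s,a)-\nu_\sigma(a\mid s)\,n(s)|\le KL_t\sqrt t,\qquad n(s)\ge\frac{t-u+1}{K}-KL_t\sqrt t .
$$

The proof is in the appendix. We work on this event from now on. Choose $T_0$, polynomial in $K$ and $\log(1/\delta)$, such that $KL_t\sqrt t\le t^{3/4}/4$ for all $t\ge T_0$.

Call a maximal run of stages with the same anchor a *spell*. Let $\ell_t$ be the length of the current spell up to and including stage $t$. For $t\ge T_0$ and $\sigma=\sigma_t$, the tallies just before Step 3 satisfy
$$
\Big|n(s,a)-n(s,\sigma(s))-\big(\nu_\sigma(a\mid s)-\nu_\sigma(\sigma(s)\mid s)\big)n(s)\Big|\le\tfrac12t^{3/4}. \tag{14}
$$

### 6.2 Convergence of the Anchor

*Every late switch improves the anchor.* Suppose that $\sigma(s)$ is replaced by $a$ at a stage $t\ge T_0$. By (14) and $n(s)\le\ell_t$,
$$
\nu_\sigma(a\mid s)-\nu_\sigma(\sigma(s)\mid s)\ge\frac{t^{3/4}}{2\ell_t}.
$$
The left side equals $\nu_\sigma(a\mid s)\big(1-e^{-\Gamma_\sigma(s,a)/\tau}\big)$, so
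$$
\Gamma_\sigma(s,a)\ge\frac{\tau\,t^{3/4}}{2\ell_t}>0. \tag{15}
$$
By (4) with $w=\phi$, the switch lowers no entry of $V^\phi$. Hence it raises $\sum_{s'}V^\phi(\sigma;s')$ by at least the amount in (15).

*Inefficient anchors are soon replaced.* Suppose that $t\ge T_0$ and that $\sigma=\sigma_t$ is not $\epsilon$-efficient. Apply (3) to an efficient pure profile with $f=V^\phi(\sigma)$. Since $G$ is stochastic, some pair $(s,a)$ has
$$
\phi(s,a)-m(s,a)V^\phi(\sigma)>\epsilon .
$$
By (4), $\Gamma_\sigma(s,a)\ge(1-\gamma)\epsilon$. Using $e^x-1\ge x$ and $\tau\le1$, we obtain
$$
\nu_\sigma(a\mid s)-\nu_\sigma(\sigma(s)\mid s)\ge\eta:=\frac{(1-\gamma)\,\epsilon\,e^{-N/\tau}}{|A|}.
$$
The reset rule keeps $n(s,a)-n(s,\sigma(s))$ below $t^{3/4}+1\le2t^{3/4}$. Thus (14) gives $\eta\,n(s)\le\frac52t^{3/4}$, and the second inequality of Lemma 3 yields
$$
\ell_t\le 3Kt^{3/4}/\eta. \tag{16}
$$

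*Proof of (b).* Suppose that $t\ge2T_0$ and that $\sigma_t$ is not $\epsilon$-efficient. Since switches after $T_0$ only improve the anchor, no anchor in stages $T_0,\ldots,t$ is $\epsilon$-efficient. By (16), at least $\eta t^{1/4}/(6K)-1$ switches occur in $[t/2,t)$. By (15) and (16), each raises the sum of the entries of $V^\phi$ by at least $\tau\eta/(6K)$. This sum has range at most $N|S|$, so
$$
t^{1/4}\le\frac{6K}{\eta}\Big(1+\frac{6KN|S|}{\tau\eta}\Big).
$$
This is the claimed polynomial bound.

*Proof of (a).* After $T_0$, each switch strictly raises a function on the finite set of pure profiles. The anchor therefore has a final value $\sigma_\infty$. The event of Lemma 3 does not depend on $\epsilon$, so $\sigma_\infty$ is $\epsilon$-efficient for every $\epsilon>0$. It is an equilibrium by Corollary 1. As $\delta$ is arbitrary, this holds almost surely.

*Proof of (c).* Lemma 3, applied to the last spell, shows that the empirical distributions converge to $\nu:=\nu_{\sigma_\infty}$. Write $\Gamma=\Gamma_{\sigma_\infty}$, so that $\max_a\Gamma(s,a)=0$. The distribution $\nu(\cdot\mid s)$ maximizes the expectation of $\Gamma(s,\cdot)$ plus $\tau$ times the entropy. Hence
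$$
\mathrm E_{a\sim\nu(s)}[\Gamma(s,a)]\ge-\tau\log|A| .
$$
By (4) and $\Gamma\le0$, we have $\phi(s,a)-m(s,a)V_*\ge\Gamma(s,a)/(1-\gamma)$. Applying (3) with $f=V_*$ completes the proof. ∎

## 7 Illustrative Examples

**Example 1 (Ordinary Q-functions can select the wrong equilibrium).** Take two states $s,s^\circ$, two agents with actions $x,y\in\{0,1\}$, and $\gamma=1/2$. State $s^\circ$ pays zero and leads to $s$. From $s$, the game moves to $s^\circ$ with probability $1/2$ if $x=0$ and with probability $1$ if $x=1$.

For a payoff $w$ that vanishes at $s^\circ$, the value at $s$ is $\mathrm E[w(s,x,y)]/\mathrm E[c_x]$, where $c_0=5/4$ and $c_1=3/2$. Let
$$
\psi(0,0)=0,\quad\psi(0,1)=-2,\quad\psi(1,0)=-4,\quad\psi(1,1)=-1,
$$
and set $r^2=\phi=c_x\psi(x,y)$ and $r^1=\phi+14c_xy$ at $s$. An affine rescaling puts the payoffs in $[0,1]$ without affecting the conclusion.

The extra term in $r^1$ has value $14\,\mathrm E[y]$ at $s$, which agent 1 cannot affect. So this is a Markov potential game. Its efficient equilibrium plays $(0,0)$ at $s$, and $(1,1)$ is an inefficient equilibrium. At the efficient equilibrium, the payoffs $(8Q^1,8Q^2)$ at $s$ are:

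| | $y=0$ | $y=1$ |
|---|---|---|
| $x=0$ | $(0,\,0)$ | $(60,\,-10)$ |
| $x=1$ | $(-24,\,-24)$ | $(78,\,-6)$ |

This stage game has no potential. Passing from $(0,0)$ to $(1,1)$ requires one deviation of cost $10$, whereas every deviation from $(1,1)$ costs $18$. By the resistance criterion [24], log-linear learning concentrates on $(1,1)$ as $\tau\to0$. The correction in (6) removes this effect.

**Example 2 (A potential on pure strategies is not enough).** Consider average payoffs and two states. At state 1, agent 1 chooses $X\in\{1,2\}$ and receives $X$, and the state changes with probability $1/X$. At state 2, agent 2 chooses $Y\in\{1,2\}$, agent 1 receives $-Y$, and the state changes with probability $1/Y$. All other actions are fixed, and $r^2=0$.

Under pure profiles,
$$
U^1=\frac{X^2-Y^2}{X+Y}=X-Y,
$$
so $X$ is a potential. For any stage payoff $\phi$, however, $(X+Y)U^\phi$ is a function of $X$ plus a function of $Y$. The product $(X+Y)(X+c)$ has this form for no constant $c$. Hence this potential is not the value of any team.

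## 8 Concluding Remarks

Markov potential games are stochastic teams with payoff terms added that their recipients cannot influence in value. For generic transitions, these terms reduce to reward shaping. This gives the class a dynamic programming principle, and with it polynomial-time computation and uncoupled learning of its efficient equilibria.

The structure theorems concern the full class of stationary strategies and make no claim about local or parametric subclasses. Algorithm 1 estimates a model, observes action profiles, and revises one agent at a time. Its bound is polynomial in $|A|$, and hence exponential in $N$. Payoff-based versions, independent revisions and ordinal potentials are natural next questions.

## Appendix: Proof of Lemma 3

Here $K$ denotes a polynomially bounded quantity, as in the lemma, that may increase from line to line.

**Finiteness of $D$.** Consider the directed graph of possible transitions between configurations $(s,b(\cdot))$. Since $\widehat W^i_t\in[0,1]$, the selected agent plays each action with probability at least $e^{-1/\tau}/|A^i|$. Every edge therefore has probability bounded away from zero, whatever the history.

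Take a closed communicating class of this graph and a state $s$ that occurs in it. The profile $b(s)$ is preserved between visits to $s$, and any one of its coordinates can change at each visit. So every action profile is played at $s$ within the class. The set of states in the class is thus closed under all transitions of the game, and by irreducibility it equals $S$. Every state is therefore reachable from every configuration, which gives a finite $D$.

**Visit counts.** In $N$ successive visits to $s$, each agent is selected exactly once with probability $N!/N^N\ge e^{-N}$. The last of these visits therefore plays any given profile with conditional probability at least $\kappa/|A|$, where $\kappa:=e^{-2N/\tau}$. Hence the expected wait for any pair $(s,a)$ is at most $D':=ND|A|/\kappa$.

Divide time into windows of $\lceil2D'\rceil+1$ stages. By Markov's inequality, each window contains $(s,a)$ with conditional probability at least $1/2$. Apply Azuma's inequality to the centered indicators of these events, and take a union bound over $t$ and $(s,a)$. With probability at least $1-\delta/3$, every interval $[u,t]$ contains at least
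$$
\frac{t-u+1}{K}-KL_t\sqrt t \tag{17}
$$
plays of every pair. This gives the second inequality of the lemma.

**Model error.** The states that follow successive plays of $(s,a)$ are independent with law $p(\cdot\mid s,a)$. By Hoeffding's inequality and a union bound, the following holds with probability at least $1-\delta/3$: for every pair and every $c\ge1$, the empirical law of the first $c$ successors has $\ell_1$ error at most $K\sqrt{L_c/c}$.

By (17), either $t\le KL_t^2$, or every pair has been played at least $t/K$ times before stage $t$. In the second case the empirical payoffs are exact, and (3) bounds the error in any value by $1/(1-\gamma)$ times the largest $\ell_1$ error in the kernel. In the first case we use that all values lie in $[0,1]$. In both cases,
$$
\max_{i,s,a}\big|\widehat W^i_t(s,a)-W^i_{\sigma_t}(s,a)\big|\le KL_t/\sqrt t. \tag{18}
$$

**Frequencies.** Fix $(s,a)$. Let $P_t$ be the transition matrix on $A$ of one revision with payoffs $W^i_{\sigma_t}(s,\cdot)$. Let $\widehat P_t$ be the corresponding matrix for $\widehat W^i_t(s,\cdot)$. Since the exact payoffs have potential $\Gamma_{\sigma_t}(s,\cdot)$, detailed balance shows that $\nu_t:=\nu_{\sigma_t}(\cdot\mid s)$ is stationary for $P_t$ [2].

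As above, every entry of $P_t^N$ is at least $\kappa/|A|$. Hence $\|P_t^k\mathbf 1_a-\nu_t(a)\|_\infty\le(1-\kappa)^{\lfloor k/N\rfloor}$. The function
$$
F_t:=\sum_{k\ge0}\big(P_t^k\mathbf 1_a-\nu_t(a)\big)
$$
therefore satisfies $\|F_t\|_\infty\le N/\kappa$ and $F_t-P_tF_t=\mathbf 1_a-\nu_t(a)$.

At a visit to $s$, let $b_t$ be the latest profile at $s$ before the revision. Then
$$
\mathbf 1_a(a_t)-\nu_t(a)=\big[F_t(a_t)-\widehat P_tF_t(b_t)\big]+\big[(\widehat P_t-P_t)F_t(b_t)\big]+\big[P_tF_t(b_t)-P_tF_t(a_t)\big].
$$
We sum this identity over the visits to $s$ in $[u,t]$ and bound the three brackets separately.

- The first bracket, taken as zero when $s_t\ne s$, is a martingale difference bounded by $2N/\kappa$. By Azuma's inequality and a union bound, with probability at least $1-\delta/3$ its sums over all intervals $[u,t]$ are at most $KL_t\sqrt t$ in absolute value, for all $(s,a)$.
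- Changing payoffs by at most $x$ changes a logit response by at most $2x/\tau$ in total variation. By (18), the second bracket contributes at most $KL_t\sqrt t$.
- While the anchor is constant, so are $P_t$ and $F_t$. Each $a_t$ is the latest profile at the next visit to $s$, so the third bracket telescopes and contributes at most $2N/\kappa$.

Adding these bounds proves the first inequality of the lemma. ∎
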